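\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\BG}{{\bf G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title{A short proof of the characterization of partially dual graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Moffatt's characterization of partially dual graphs by a bijection between their edge sets. The ribbon graph that realizes the partial duality is found by a single extremal choice. Edmonds' characterization of natural duality is not assumed, and comes out as a special case. We also show that the incidence conditions in Moffatt's theorem must be read as conditions on the ends of edges, and that isolated vertices must be counted: without this, the theorem is false.
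\end{abstract}

\maketitle

\section{Introduction and motivation}\label{s.intro}

Partial duality, due to S.~Chmutov \cite{Ch}, dualizes a ribbon graph $\BG$ along a chosen set $A$ of edges, producing a ribbon graph $\BG^A$. When $A$ contains every edge, the result is the natural dual $\BG^*$. Two abstract graphs are called \emph{partial duals} if they underlie $\BG$ and $\BG^A$ for some $\BG$ and $A$. The problem considered here is to recognize such pairs without being given $\BG$.

For natural duality this was solved by J.~Edmonds, and again by V.~Gurvich and G.~Shabat (see \cite{BGMV}).

\begin{theorem}[Edmonds \cite{Ed}]\label{t.ed}
Let $G$ and $H$ be connected graphs. A bijection between their edge sets comes from dual cellular embeddings in a closed surface exactly when the edges at each vertex of either graph, with loops counted twice, correspond to an Eulerian graph in the other.
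\end{theorem}

Answering a question of Chmutov, I.~Moffatt \cite{Mo} extended this theorem to partial duality. His result was later applied to bipartite partial duals in \cite{HM}. We prove it in the following form. Here $H_v$, written $\varphi(A)_v$ in \cite{Mo}, is formed by the images of the edges of $A$ at $v$. Edmonds' Criteria are recalled in Definition~\ref{d.ed}.

\begin{theorem}[Main Theorem]\label{t.main}
Graphs $G$ and $H$ are partial duals if and only if they have equally many isolated vertices, and there are a set $A\subseteq\E(G)$ and a bijection $\varphi:\E(G)\to\E(H)$, sending the two ends of each edge to the two ends of its image, such that
\begin{enumerate}
\item $\varphi|_A$ satisfies Edmonds' Criteria;
\item if $v\in\V(G)$ meets an edge of $A$, then every edge-end at $v$ is sent to an edge-end at a vertex of $H_v$;
\item if $v\in\V(G)$ meets no edge of $A$, then for some $v'\in\V(H)$ the edge-ends at $v$ are sent onto the edge-ends at $v'$.
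\end{enumerate}
\end{theorem}

The wording differs from that of \cite{Mo} in two respects. There, isolated vertices are not counted, and (2) and (3) are stated for edges, with an extra clause for loops. Read literally, that statement is false, even for connected graphs with two edges (Example~\ref{ex.false}). The proof in \cite{Mo} tacitly matches the ends of each edge with those of its image, and Theorem~\ref{t.main} makes this explicit. Our ``only if'' part implies the original one. We also show that the original conditions become sufficient when they are imposed on both graphs and isolated vertices are counted (Corollary~\ref{c.both}).

The only earlier proof we know is that of \cite{Mo}. It translates partial duality into arrow-marked ribbon graphs, then into marked dual embeddings of ribbon graphs, and then into decorated dual embeddings of graphs. It builds such an embedding using Edmonds' Theorem and a further fact taken from Edmonds' proof. We need none of these steps. We take a rectangle for each edge, label each corner with a vertex of $G$ and a vertex of $H$, and join equally labelled corners in pairs so as to create as few circles as possible. This yields $\BG$ and $\BG^A$ at once.

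The tools have a history. Describing a ribbon graph by its corners amounts to using the graph-encoded maps of Lins \cite{Li}. Partial duality was expressed in that language by Ellingham and Zha \cite{EZ}, and by Chmutov and Vignes-Tourneret \cite{CV}. Merging circuits by re-pairing four ends is a classical device in the study of Euler tours (see Kotzig \cite{Ko}). The closest precedent is Edmonds' own argument, which glues polygons along Euler tours and then adjusts the tours to obtain the right vertices. An outline is in \cite{BGMV}, which also contains our Claim~1 for natural duality. Lemma~\ref{l.pair} can be seen as a symmetric form of Edmonds' adjustment. What we add is the observation that, in this form, it treats both graphs, and the edges inside and outside $A$, in one step.

Section~\ref{s.rg} describes ribbon graphs by their corners. Section~\ref{s.pd} does the same for partial duals and proves the one lemma we need. The Main Theorem is proved in Subsection~\ref{ss.main}. Subsection~\ref{ss.orig}, on which the proof does not depend, discusses the original wording.

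\section{Ribbon graphs}\label{s.rg}

Graphs are finite and may have loops and multiple edges. Every edge, including a loop, has two distinct \emph{ends}, each lying at a vertex.

\begin{definition}
A \emph{ribbon graph} $\BG$ is a surface with boundary, not necessarily orientable, built from discs (the \emph{vertices}) and rectangles (the \emph{edges}). Two opposite sides of each rectangle, its \emph{attaching sides}, are glued to the boundaries of the discs, along pairwise disjoint segments. The other two sides are \emph{free}. The \emph{core} of $\BG$ is the graph with these vertices and edges, in which the ends of an edge are its attaching sides.
\end{definition}

The boundary of a non-isolated vertex alternates between attaching sides and other segments, which we call \emph{arcs}. The arcs join the corners of the rectangles in pairs.

Conversely, take disjoint rectangles with specified attaching sides, pair their corners in any way, and join each pair by an arc. The arcs and attaching sides form disjoint circles, and gluing a disc to each circle gives a ribbon graph. So, apart from its isolated vertices, a ribbon graph is just a pairing of corners.

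\section{Partial duality}\label{s.pd}

\subsection{Red and blue circles}\label{ss.circles}

\begin{definition}[Chmutov \cite{Ch}]
Let $A$ be a set of edges of $\BG$. The \emph{partial dual} $\BG^A$ has the same rectangles as $\BG$. Its vertices are new discs, glued along the boundary components of the ribbon subgraph formed by all the vertices of $\BG$ and the edges in $A$.
\end{definition}

This is the construction used in \cite{Mo}; see also \cite[Proposition~2.1]{EZ}. Isolated vertices are unaffected by it. To follow the other vertices, colour the sides of the rectangles as follows:
\begin{itemize}
\item for an edge in $A$, the attaching sides are red and the free sides are blue;
\item for an edge outside $A$, the attaching sides are both red and blue.
\end{itemize}
Each corner lies on exactly one red side, one blue side and one arc. The arcs and red sides form the \emph{red circles}, and the arcs and blue sides form the \emph{blue circles}. Directly from the definitions:
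\begin{quote}
The non-isolated vertices of $\BG$ are bounded by the red circles, and its edge-ends are the red sides. The non-isolated vertices of $\BG^A$ are bounded by the blue circles, and its edge-ends are the blue sides.
\end{quote}
Exchanging the colours exchanges $\BG$ and $\BG^A$.

\subsection{Pairing the corners}

\begin{lemma}\label{l.pair}
Take finitely many rectangles coloured as above, and label their corners so that each label is used an even number of times. Then the corners can be paired by arcs, each joining two corners with equal labels, so that all corners with any given label lie on one red circle and on one blue circle.
\end{lemma}

\begin{proof}
Among the pairings that join only equal labels, choose one with the least total number of red and blue circles. Let $pq$ and $rs$ be two arcs whose corners all have the same label. It suffices to show that they lie on one red circle and on one blue circle.

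Delete these two arcs. The red circle or circles through them become two paths, with endpoints $p,q,r,s$. There are three ways to pair these four corners. One closes the paths into two red circles, and the other two join them into a single red circle. Likewise, only one of the three ways gives two blue circles. Hence some way gives a single red circle and a single blue circle through $p,q,r,s$. No other circle is affected, so by minimality the chosen pairing does this too.
\end{proof}

\section{Partial duality for graphs}\label{s.pdg}

\subsection{Edmonds' Criteria}

Let $\varphi:\E(G)\to\E(H)$ be a bijection and let $A\subseteq\E(G)$. For $v\in\V(G)$, let $H_v$ consist of the edges $\varphi(e)$, for $e\in A$, each taken once for every end of $e$ at $v$, together with their incident vertices. For $w\in\V(H)$, define $G_w$ in the same way from $\varphi^{-1}$ and $\varphi(A)$. Note that $w\in\V(H_v)$ if and only if $v\in\V(G_w)$. A graph is \emph{Eulerian} if it is connected or empty, and all its degrees are even.

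\begin{definition}\label{d.ed}
We say that $\varphi|_A$ satisfies \emph{Edmonds' Criteria} if all the graphs $H_v$ and $G_w$ are Eulerian.
\end{definition}

In \cite{Mo} it is also required that $\varphi$ match the components formed by $A$ with those formed by $\varphi(A)$. This is automatic: two edges of $A$ that meet at $v$ have their images in the connected graph $H_v$, and similarly for $\varphi^{-1}$.

\subsection{Proof of the Main Theorem}\label{ss.main}

Partial duals have equally many isolated vertices, and these may be added to or removed from $\BG$ at will. For an isolated vertex $v$, condition (3) holds with any isolated $v'$. We may therefore assume that neither graph has isolated vertices.

We begin with sufficiency. The idea is to label each corner with the two vertices to which it ought to belong. The even degrees in Edmonds' Criteria let us apply Lemma~\ref{l.pair}, and the connectivity then leaves just one circle for each vertex.

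\begin{proof}[Proof of Theorem~\ref{t.main} (Sufficiency)]
For each $e\in\E(G)$ take a rectangle, coloured according to whether $e\in A$. Let its red sides represent the two ends of $e$, and its blue sides the two ends of $\varphi(e)$. If $e\notin A$, so that the red and blue sides coincide, let the side that represents an end $x$ also represent $\varphi(x)$. Give a corner the label $(v,w)$ if its red side represents an end at $v\in\V(G)$ and its blue side represents an end at $w\in\V(H)$.

\medskip
\noindent\underline{Claim 1:} Each label $(v,w)$ is used an even number of times.

\smallskip
For an edge outside $A$, the two corners of an attaching side have the same label. For an edge $e\in A$, each red side meets each blue side in one corner. So the number of corners of $e$ labelled $(v,w)$ is the number of ends of $e$ at $v$ times the number of ends of $\varphi(e)$ at $w$. Summing over $A$ gives the degree of $w$ in $H_v$, which is even.

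\medskip
\noindent\underline{Claim 2:} If the label $(v,w)$ is used, then either $w\in\V(H_v)$ and $v\in\V(G_w)$, or no other label in use has first entry $v$ or second entry $w$.

\smallskip
Suppose $v$ meets an edge of $A$, and take a corner labelled $(v,w)$. Then $w\in\V(H_v)$, by the definition of $H_v$ if the corner is on an edge of $A$, and by (2) if it is not. Suppose instead that $v$ meets no edge of $A$. By (3), the red sides at $v$ are exactly the blue sides at $v'$. Thus $w=v'$, and the second alternative holds.

\medskip
Now pair the corners as in Lemma~\ref{l.pair}, and let $\BG$ be the resulting ribbon graph. Arcs and red sides preserve the first entry of a label, so each red circle belongs to a single vertex of $G$. Similarly, each blue circle belongs to a single vertex of $H$.

\medskip
\noindent\underline{Claim 3:} Each vertex of $G$ has exactly one red circle, and each vertex of $H$ has exactly one blue circle.

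\smallskip
Fix $v\in\V(G)$. For each label $(v,w)$ in use, the corners with that label lie on one red circle $C_w$. If there is only one such label, we are done. Otherwise, by Claim~2, every such $w$ is a vertex of $H_v$. An edge of $H_v$ from $w_1$ to $w_2$ comes from a red side whose corners are labelled $(v,w_1)$ and $(v,w_2)$, so $C_{w_1}=C_{w_2}$. As $H_v$ is connected, all the circles $C_w$ coincide. The same argument with the colours exchanged, using $G_w$, applies to each $w\in\V(H)$.

\medskip
By Claim~3 and Subsection~\ref{ss.circles}, the core of $\BG$ is $G$ and the core of $\BG^A$ is $H$.
\end{proof}

\begin{example}
Let $G$ be a $2$-cycle with vertices $u,v$ and edges $e,f$, let $H$ be a vertex $a$ with two loops, and let $A=\{e\}$. Number the corners $e_1,\dots,e_4$ and $f_1,\dots,f_4$ cyclically, with $e_1e_2$ and $f_1f_2$ the red sides at $u$. The corners with subscript $1$ or $2$ are labelled $(u,a)$, and the rest are labelled $(v,a)$. Joining each $e_i$ to $f_i$ gives the red circles $e_1e_2f_2f_1$ and $e_3e_4f_4f_3$, and the single blue circle $e_1f_1f_2e_2e_3f_3f_4e_4$.
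\end{example}

For necessity, the idea is that a trip around a red circle traces an Euler tour of $H_v$.

\begin{proof}[Proof of Theorem~\ref{t.main} (Necessity)]
Let $G$ and $H$ be the cores of $\BG$ and $\BG^A$, and let $\varphi$ be the identity on rectangles. An end of an edge outside $A$ is a side that is both red and blue, and we let $\varphi$ send it to itself. Match the ends of the edges in $A$ arbitrarily.

Travel once around the red circle of a vertex $v$, noting the blue circle on which each corner lies. This blue circle does not change along an arc, or along a red side of an edge outside $A$. A red side of an edge $e\in A$ leads from one blue side of $e$ to the other, and so gives a step along $\varphi(e)$ in $H$. We obtain a closed walk in $H$ that uses each edge of $H_v$ once, and no other edge. Hence $H_v$ is Eulerian. Exchanging the colours shows that each $G_w$ is Eulerian, which proves (1).

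Every end at $v$ is sent to an end at a vertex of this walk. If $v$ meets an edge of $A$, these are the vertices of $H_v$, which proves (2). If it does not, then the red circle of $v$ is also a blue circle, and we take this to be $v'$ in (3).
\end{proof}

Both halves of the proof keep the set $A$ and the edge bijection fixed. The conditions therefore describe exactly which pairs $(\varphi,A)$ come from ribbon graphs. For $A=\E(G)$, conditions (2) and (3) hold automatically and $\BG^A=\BG^*$, so we have also proved Theorem~\ref{t.ed}.

\subsection{The original form of the conditions}\label{ss.orig}

In \cite{Mo}, the bijection $\varphi$ acts only on edges, and (2) and (3) are replaced by the following consequences of them.
\begin{enumerate}
\item[(2$'$)] If $v$ meets an edge of $A$, then each edge at $v$ has an image with an end in $H_v$, and each loop at $v$ has an image with both ends in $H_v$.
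\item[(3$'$)] If $v$ meets no edge of $A$, then for some $v'\in\V(H)$ every edge $e$ has as many ends at $v$ as $\varphi(e)$ has at $v'$.
\end{enumerate}
A one-vertex and a two-vertex edgeless graph satisfy (1), (2$'$) and (3$'$), so isolated vertices must be counted. A more serious difficulty is that one end of $\varphi(e)$ may serve for both ends of $e$.

\begin{example}\label{ex.false}
Let $G$ be a $2$-cycle with vertices $u,v$ and edges $e,f$. Let $H$ consist of a loop $\varphi(e)$ at $a$ and an edge $\varphi(f)$ from $a$ to a second vertex $b$. Take $A=\{e\}$. Then $H_u$ and $H_v$ are both the loop, $G_a$ is $e$ doubled, and $G_b$ is empty, so (1) holds. Both edges of $H$ meet $a$, so (2$'$) holds, and (3$'$) is vacuous.

However, a ribbon graph with core $G$ is an annulus or a M\"obius band. Dualizing one edge gives a single vertex, and dualizing both gives a $2$-cycle or a single vertex. So $H$ is not a partial dual of $G$.

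The failure is not due to $b$ missing $\varphi(A)$. Add to $G$ a new vertex with a loop $d$, add a loop $\varphi(d)$ at $b$, and put $d$ in $A$. The conditions still hold, and now every vertex meets $A$ or $\varphi(A)$. But $H$ is connected and $G$ is not, whereas partial duality preserves connectedness.
\end{example}

The sufficiency proof in \cite{Mo} assumes that the ends $a,b$ of the image of an edge $uv$ can be named so that $a$ serves for $u$ and $b$ serves for $v$. This is the step that fails in the example. The original conditions can be kept if, like Edmonds' Criteria, they are required of both graphs.

\begin{corollary}\label{c.both}
Graphs $G$ and $H$ with equally many isolated vertices are partial duals if and only if there are a bijection $\varphi:\E(G)\to\E(H)$ and a set $A\subseteq\E(G)$ such that {\rm(1)}, {\rm(2$'$)} and {\rm(3$'$)} hold for both $(\varphi,A)$ and $(\varphi^{-1},\varphi(A))$.
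\end{corollary}

\begin{proof}
The proof of necessity above is symmetric in the two colours, which gives the ``only if'' part. For the converse, discard the isolated vertices. Write $v\sim w$ if $w\in\V(H_v)$, or if $v$ meets no edge of $A$ and $w$ can serve as $v'$ in (3$'$). Extend this relation from vertices to the ends lying at them. By hypothesis, each end of $e$ is related to an end of $\varphi(e)$, and conversely. A bipartite graph with two vertices on each side and no isolated vertex has a perfect matching, so we can match the ends of each edge with related ends of its image. This gives (2).

Suppose $v$ meets no edge of $A$. If $v$ is related to only one vertex $v'$, then (3) holds at $v$, since $v$ and $v'$ have equal degrees. If $v$ is related to distinct vertices $w_1,w_2$, then these form a component of $H$ consisting of parallel edges. Each end of each corresponding edge of $G$ is related to $w_1$ or $w_2$, so these edges form a component of the same kind, on vertices $v_1,v_2$. On this component, rematch the ends so that those at $v_i$ go to those at $w_i$. Now (3) holds everywhere, and Theorem~\ref{t.main} applies.
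\end{proof}

\end{document}
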